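\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1truein]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wsat}{\operatorname{wsat}}
\newcommand{\rhosat}{\operatorname{\rho\text{-}sat}}

\title{Optimal lower bounds on weak saturation numbers for hypergraphs of arbitrary sparseness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
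Let $H$ be an $r$-uniform hypergraph in which every $t$-set of positive degree has degree at least $\delta\ge2$. For $t=r-1$, Terekhov found the asymptotically optimal lower bound on the weak saturation number $\wsat(n,H)$ in terms of $\delta$. We find it for all $r>t\ge1$ and all $\delta$, expressing the optimal coefficient of $\binom nt$ as a finite minimum. We prove that this coefficient is at least $\delta/\binom rt-1/\binom kt$, where $k$ is the least integer with $\binom{k-t}{r-t}\ge\delta$, and that equality holds if and only if a simple $t$-$(k,r,\delta)$ design exists. This answers a question of Terekhov and proves a strengthening of one of his conjectures. We also disprove his conjecture that polymatroids always determine $\wsat(n,H)$ asymptotically.
\end{abstract}

\section{Introduction}

\begin{definition}
Let $H$ be an $r$-uniform hypergraph with at least one edge. A spanning subhypergraph $F$ of the complete hypergraph $K_n^r$ is \emph{weakly $H$-saturated} if its missing edges can be listed as $e_1,\ldots,e_m$ so that each $e_i$ lies in a copy of $H$ contained in $F\cup\{e_1,\ldots,e_i\}$. The \emph{weak saturation number} $\wsat(n,H)$ is the least number of edges of such an $F$.
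\end{definition}

These numbers go back to Bollob\'as~\cite{Bol}. Their order of growth is governed by the \emph{sparseness} $s(H)$, the least size of a vertex set contained in exactly one edge of $H$. For $s(H)\ge1$, Tuza~\cite{Tuza} proved that $\wsat(n,H)=\Theta(n^{s(H)-1})$, and Shapira and Tyomkyn~\cite{ST} proved that $\wsat(n,H)/n^{s(H)-1}$ converges. We ask how small the limit can be when the following parameter is prescribed.

\begin{definition}
The \emph{degree} $d_H(T)$ of a set $T$ is the number of edges of $H$ containing $T$. The \emph{shadow} $\partial_tH$ is the family of $t$-sets of positive degree, and
\[
\delta_t(H)=\min\{d_H(T)\mid T\in\partial_tH\}.
\]
\end{definition}

Note that $\delta_t(H)\ge2$ exactly when $s(H)\ge t+1$. For graphs of minimum degree $\delta$, the bound $\wsat(n,H)\ge(\frac\delta2-\frac1{\delta+1})n$ was stated by Faudree, Gould and Jacobson~\cite{FGJ}. Terekhov and Zhukovskii~\cite{TZ} gave a complete proof and showed that the coefficient is best possible. Terekhov then extended this to hypergraphs in the case $t=r-1$.

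\begin{theorem}[{\cite[Theorems 1.8 and 1.9]{Ter}}]\label{thm:old}
Let $r\ge2$ and $\delta\ge2$. Every $r$-uniform hypergraph $H$ with $\delta_{r-1}(H)=\delta$ satisfies
\[
\wsat(n,H)\ge\left(\frac\delta r-\frac1{\binom{r+\delta-1}{r-1}}\right)\binom n{r-1}
\qquad\text{for all } n\ge|V(H)|,
\]
and some such $H$ attains this bound up to an error $o(n^{r-1})$.
\end{theorem}

Theorem~\ref{thm:old} covers only hypergraphs of sparseness $r$. For smaller sparseness $t+1$, the bound in terms of $\delta=\delta_t(H)$ given in \cite[Proposition 2.12]{Ter} has coefficient $(\delta-1)/\binom rt$. Terekhov asked for the optimal coefficient \cite[Question 8.1]{Ter}. He also made a conjecture \cite[Conjecture 8.2]{Ter} that would determine it when $\delta$ has the form $\binom{k-t}{r-t}$, and he gave the matching construction for these $\delta$ \cite[Corollary 7.4]{Ter}.

We show that, for all values of the parameters, the optimal coefficient is the following rational number.

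\begin{definition}\label{def:phi}
Let $r>t\ge1$ and $\delta\ge2$ be integers. For an $r$-uniform hypergraph $G$ with $|G|$ edges, let $D_\delta(G)$ be the family of $t$-sets of degree at least $\delta$ in $G$. Define
\[
\phi_{r,t}(\delta)=\min\left\{\frac{|G|-1}{|D_\delta(G)|}\ \middle|\ D_\delta(G)\ne\emptyset,\ |G|\le\delta^{\binom rt}\right\}.
\]
Let $k=k(r,t,\delta)$ be the least integer $k\ge r$ with $\binom{k-t}{r-t}\ge\delta$.
\end{definition}

\begin{theorem}\label{thm:lower}
Let $r>t\ge1$ and $\delta\ge2$ be integers. Let $H$ be an $r$-uniform hypergraph with $\delta_t(H)\ge\delta$. Then for all $n\ge|V(H)|$,
\[
\wsat(n,H)\ \ge\ \phi_{r,t}(\delta)\binom nt\ \ge\ \left(\frac{\delta}{\binom rt}-\frac1{\binom kt}\right)\binom nt.
\]
\end{theorem}

The coefficient $\phi_{r,t}(\delta)$ can never be increased.

\begin{theorem}\label{thm:upper}
For all integers $r>t\ge1$ and $\delta\ge2$ there is an $r$-uniform hypergraph $H$ with $\delta_t(H)=\delta$ and $s(H)=t+1$ such that
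\[
\wsat(n,H)=\phi_{r,t}(\delta)\binom nt+o(n^t).
\]
\end{theorem}

We also determine when the second bound in Theorem~\ref{thm:lower} is optimal. A \emph{simple $t$-$(v,r,\lambda)$ design} is an $r$-uniform hypergraph on $v$ vertices, without repeated edges, in which every $t$-set has degree $\lambda$. For $\lambda=1$ it is called a \emph{Steiner system} $S(t,r,v)$.

\begin{theorem}\label{thm:equality}
Let $r>t\ge1$ and $\delta\ge2$ be integers. Then
\[
\phi_{r,t}(\delta)=\frac{\delta}{\binom rt}-\frac1{\binom kt}
\]
if and only if a simple $t$-$(k,r,\delta)$ design exists.
\end{theorem}

If $\delta=\binom{k-t}{r-t}$, then $K_k^r$ is such a design. For $t=r-1$ this is always the case, with $k=r+\delta-1$, and we recover Theorem~\ref{thm:old}. Corollary~\ref{cor:error} improves its error term to $O(n^{r-2})$, and to $O(1)$ along an arithmetic progression. Terekhov's conjecture is a special case of Corollary~\ref{cor:gamma}.

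We evaluate $\phi_{r,t}(\delta)$ explicitly for $t=1$ and for $r\ge t\delta^2$, and up to an error $O(k^{-t-1})$ for fixed $r,t$ and large $\delta$. A closed formula for all parameters cannot reasonably be expected: by Corollary~\ref{cor:steiner}, it would decide for which orders a projective plane exists.

Theorem~\ref{thm:old} was proved with polymatroids. Let $\rhosat(n,H)$ be the best lower bound on $\wsat(n,H)$ that this method can give (see Definition~\ref{def:rho}). Terekhov conjectured that $\wsat(n,H)=(1+o(1))\rhosat(n,H)$ and asked whether the two numbers always coincide \cite[Conjecture 9.5 and Question 9.6]{Ter}. Both statements fail already for graphs.

\begin{theorem}\label{thm:gap}
There are a graph $H$ and a constant $c>0$ such that, for all sufficiently large $n$,
\[
\wsat(n,H)>(1+c)\cdot\rhosat(n,H).
\]
\end{theorem}

\paragraph{Proof Strategy}
For Theorem~\ref{thm:lower}, we assign each edge and each $t$-set to the first copy of $H$ that covers it during the saturation process. This reduces the problem to a single finite hypergraph, in the spirit of the combinatorial bound for graphs in~\cite{TZ}. The ratio in Definition~\ref{def:phi} is modelled on the parameters $\gamma$ of~\cite{TZ,Ter}. We bound it by a weighted inequality for shadows, whose equality case gives Theorem~\ref{thm:equality}. The inequality is proved with a random ordering, as in the standard proofs of the LYM and Caro--Wei inequalities (see~\cite{AS}). Neither polymatroids nor the Kruskal--Katona theorem are needed.

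For Theorem~\ref{thm:upper}, we follow~\cite{TZ,Ter} in taking $H$ to be a disjoint union. The construction in~\cite{Ter} covers the $t$-sets by complete $t$-uniform hypergraphs. Since $D_\delta(G)$ need not be complete, we use the induced packings of Frankl and F\"uredi~\cite{FF} instead. For Theorem~\ref{thm:gap}, we encode a spreading rule on the $5$-cycle in a highly connected graph without symmetries.

\paragraph{Paper Structure}
Section~\ref{sec:prelim} collects preliminary facts. Sections~\ref{sec:general} and~\ref{sec:explicit} contain the proofs of Theorems~\ref{thm:lower} and~\ref{thm:equality}, and Section~\ref{sec:optimal} contains the proof of Theorem~\ref{thm:upper}. Values of $\phi_{r,t}(\delta)$ are computed in Section~\ref{sec:values}. Theorem~\ref{thm:gap} is proved in Section~\ref{sec:poly}.

\paragraph{Notation}
We write $[n]=\{1,\ldots,n\}$, and $\binom Vt$ for the family of $t$-subsets of $V$. Hypergraphs are identified with their edge sets. Unless a vertex set is specified, it is the union of the edges. We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. In Sections~\ref{sec:prelim}--\ref{sec:values}, hypergraphs are $r$-uniform, the integers $r,t,\delta,k$ are as in Definition~\ref{def:phi}, and $R=\binom rt$. Note that $k>r$, since $\delta\ge2$.

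\section{Preliminary facts}\label{sec:prelim}

\subsection{Families of hypergraphs}

For a family $\mc H$ of non-empty hypergraphs, $\wsat(n,\mc H)$ is defined by allowing each added edge to lie in a copy of any member of $\mc H$. We recall the following observation together with its proof.

\begin{proposition}[{\cite[Proposition 2.7]{Ter}}]\label{prop:union}
Let $H$ be the vertex-disjoint union of the members of a finite family $\mc H$. Then for all $n\ge|V(H)|$,
\[
\wsat(n,\mc H)\le\wsat(n,H)\le\wsat(n,\mc H)+\binom{|V(H)|}r.
\]
\end{proposition}

\begin{proof}
An edge in a copy of $H$ lies in a copy of a member of $\mc H$, which gives the first inequality. For the second, add a clique on $|V(H)|$ vertices to a weakly $\mc H$-saturated hypergraph. Any copy of a member of $\mc H$ then extends to a copy of $H$, with the other members placed on unused vertices of the clique.
\end{proof}

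\subsection{A hypergraph with constant positive degree}

\begin{proposition}\label{prop:regular}
There is a hypergraph $G_0$ with $\delta^R$ edges and $s(G_0)=t+1$ in which every member of $\partial_tG_0$ has degree exactly $\delta$.
\end{proposition}

\begin{proof}
Consider the vectors $x=(x_I)$ with entries in $[\delta]$, indexed by $I\in\binom{[r]}t$. For $i\in[r]$ put $v_i(x)=\bigl(i,(x_I)_{I\not\ni i}\bigr)$, and let $G_0$ have the edges $e_x=\{v_1(x),\ldots,v_r(x)\}$. For $J\subseteq[r]$, an edge $e_y$ contains $\{v_i(x)\mid i\in J\}$ if and only if $y_I=x_I$ for all $I\not\supseteq J$. This leaves exactly $\delta$ choices for $y$ when $|J|=t$, and it forces $y=x$ when $|J|>t$. In particular, the edges $e_x$ are distinct.
\end{proof}

It follows that the restriction on $|G|$ in Definition~\ref{def:phi} does not affect the minimum.

\begin{proposition}\label{prop:all}
Every non-empty hypergraph $G$ satisfies $|G|-1\ge\phi_{r,t}(\delta)\cdot|D_\delta(G)|$.
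\end{proposition}

\begin{proof}
We may assume that $D_\delta(G)\ne\emptyset$. Double counting gives $\delta|D_\delta(G)|\le R|G|$, so
\begin{equation}\label{eq:double}
\frac{|G|-1}{|D_\delta(G)|}\ge\frac\delta R\left(1-\frac1{|G|}\right).
\end{equation}
Equality holds for $G_0$. Hence a hypergraph with more than $\delta^R$ edges has a larger ratio than $G_0$. For all other hypergraphs the claim holds by definition.
\end{proof}

\section{General lower bound}\label{sec:general}

We begin with the first inequality of Theorem~\ref{thm:lower}.

\begin{proposition}\label{prop:lower}
If $\delta_t(H)\ge\delta$ and $n\ge|V(H)|$, then $\wsat(n,H)\ge\phi_{r,t}(\delta)\binom nt$.
\end{proposition}

\begin{proof}
Let $F$ be weakly $H$-saturated, with missing edges $e_1,\ldots,e_m$ and copies $H_1,\ldots,H_m$ of $H$ such that $e_i\in H_i\subseteq F\cup\{e_1,\ldots,e_i\}$. Put $H_{m+1}=K_n^r$. Since $K_n^r$ contains $H$ and all its $t$-sets have the same degree, $\delta_t(H_{m+1})\ge\delta$ as well. The hypergraphs
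\[
G_i=H_i\setminus(H_1\cup\dots\cup H_{i-1}),\qquad i\in[m+1],
\]
partition the edges of $K_n^r$, and $e_i\in G_i$ for $i\le m$. Hence each $G_i$ has at most one edge outside $F$.

Given a $t$-set $T$, let $i$ be the first index with $T\in\partial_tH_i$. At least $\delta$ edges of $H_i$ contain $T$, and none of them lies in an earlier $H_j$. Thus $T\in D_\delta(G_i)$. By Proposition~\ref{prop:all},
\[
|F|\ge\sum_{i:\,G_i\ne\emptyset}(|G_i|-1)\ge\phi_{r,t}(\delta)\sum_{i=1}^{m+1}|D_\delta(G_i)|\ge\phi_{r,t}(\delta)\binom nt.\qedhere
\]
\end{proof}

\section{Explicit lower bound via $\delta_t(H)$}\label{sec:explicit}

\subsection{A weighted inequality for the shadow}

\begin{proposition}\label{prop:order}
Let $G$ be a non-empty hypergraph and let $V$ be the union of its edges. For $T\in\partial_tG$, let $N(T)$ be the union of the edges containing $T$. Then
\begin{equation}\label{eq:order}
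\sum_{T\in\partial_tG}\binom{|N(T)|}{t}^{-1}\ge1.
\end{equation}
If equality holds, then $\partial_tG=\binom Vt$ and $N(T)=V$ for all $T\in\partial_tG$.
\end{proposition}

\begin{proof}
Define an auxiliary graph on $\partial_tG$ by joining $T$ and $T'$ if $|T\cap T'|=t-1$ and $T\cup T'$ lies in an edge of $G$. The neighbours of $T$ are exactly the sets $T-u+v$ with $u\in T$ and $v\in N(T)\setminus T$.

Order $V$ by a bijection $\pi\colon V\to[|V|]$. Call $T\in\partial_tG$ \emph{leading} if it consists of the first $t$ elements of $N(T)$. A set $T$ that is not leading has a neighbour with a smaller sum of $\pi$-values. Hence every component of the auxiliary graph contains a leading set, namely one that minimizes this sum. For uniformly random $\pi$, the expected number of leading sets is the left-hand side of \eqref{eq:order}. This proves the inequality.

Suppose that equality holds. Then every ordering has exactly one leading set, so the auxiliary graph is connected. Let $T$ and $T'$ be neighbours, and write $W=T\cap T'$ and $T=W+u$. Suppose that there is a vertex $v\in N(T')\setminus N(T)$. Then $W+v\in\partial_tG$. No edge contains $W+u+v$, so $v\notin N(W+u)$ and $u\notin N(W+v)$. In an ordering that begins with the elements of $W+u+v$, both $W+u$ and $W+v$ are leading, a contradiction.

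Thus neighbours have the same set $N(T)$, and by connectivity $N(T)$ does not depend on $T$. Every vertex of $V$ lies in some $T\in\partial_tG$, so $N(T)=V$. Consequently $\partial_tG$ is closed under all exchanges $T\mapsto T-u+v$ with $u\in T$ and $v\in V\setminus T$, and therefore $\partial_tG=\binom Vt$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:equality}}

Put $\beta=\delta/R-1/\binom kt$, and let $G$ attain the minimum in Definition~\ref{def:phi}. For $T\in\partial_tG$ define
\[
w(T)=\frac{d_G(T)}R-\binom{|N(T)|}t^{-1}.
\]
Since $d_G(T)\ge1$ and $|N(T)|\ge r$, we have $w(T)\ge0$, and the inequality is strict if $|N(T)|>r$. If $T\in D_\delta(G)$, then
\[
\delta\le d_G(T)\le\binom{|N(T)|-t}{r-t},
\]
so $|N(T)|\ge k$. In this case $w(T)\ge\beta$, with equality only if $d_G(T)=\delta$ and $|N(T)|=k$. The degrees of the $t$-sets sum to $R|G|$, so Proposition~\ref{prop:order} gives
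\begin{equation}\label{eq:chain}
|G|-1\ \ge\sum_{T\in\partial_tG}w(T)\ \ge\ \beta\,|D_\delta(G)|.
\end{equation}
Hence $\phi_{r,t}(\delta)\ge\beta$. Together with Proposition~\ref{prop:lower}, this proves Theorem~\ref{thm:lower}.

Suppose that $\phi_{r,t}(\delta)=\beta$. Then both inequalities in \eqref{eq:chain} are equalities. From the first, $\partial_tG=\binom Vt$ and $N(T)=V$ for all $T$. From the second, $|V|=k$, all members of $D_\delta(G)$ have degree exactly $\delta$, and all other $T\in\binom Vt$ have $w(T)=0$. But $|N(T)|=k>r$, so there are no other $T$. Thus $G$ is a simple $t$-$(k,r,\delta)$ design.

Conversely, a simple $t$-$(v,r,\delta)$ design has $\delta\binom vt/R$ edges. If one exists, then Proposition~\ref{prop:all} yields
\begin{equation}\label{eq:design}
\phi_{r,t}(\delta)\le\frac\delta R-\frac1{\binom vt}.
\end{equation}
Taking $v=k$ completes the proof of Theorem~\ref{thm:equality}.\qed

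\subsection{Terekhov's parameter}

Conjecture 8.2 of~\cite{Ter} concerns the following quantity, defined for $s(H)=t+1$:
\[
\gamma_{t+1,H}=\min\left\{\frac{|H|-|H'|-1}{|\partial_tH|-|\partial_tH'|}\ \middle|\ \emptyset\ne H'\subseteq H,\ \partial_tH'\ne\partial_tH\right\}.
\]
The conjecture is the case $\delta=\binom{k-t}{r-t}$ of the next statement.

\begin{corollary}\label{cor:gamma}
If $s(H)=t+1$ and $\delta_t(H)=\delta$, then $\gamma_{t+1,H}\ge\delta/\binom rt-1/\binom kt$.
\end{corollary}

\begin{proof}
For $H'$ as above, $\partial_tH\setminus\partial_tH'\subseteq D_\delta(H\setminus H')$. Proposition~\ref{prop:all} applied to $H\setminus H'$ gives $\gamma_{t+1,H}\ge\phi_{r,t}(\delta)\ge\beta$.
\end{proof}

\section{Optimality of the general bound}\label{sec:optimal}

\begin{definition}
Let $V$ be a finite set and let $\emptyset\ne D\subseteq\binom Vt$. An \emph{induced packing} of $(V,D)$ in $[n]$ is a sequence of injections $\psi_1,\ldots,\psi_\ell\colon V\to[n]$ such that, for $i\ne j$, no member of $\psi_i(D)$ is a subset of $\psi_j(V)$. Its \emph{leave} is the family $\mc L=\binom{[n]}t\setminus\bigcup_i\psi_i(D)$.
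\end{definition}

The families $\psi_i(D)$ are pairwise disjoint, so $\ell|D|=\binom nt-|\mc L|$. We use the following theorem of Frankl and F\"uredi. Their packings also satisfy $|\psi_i(V)\cap\psi_j(V)|\le t$ for $i\ne j$, which we do not need.

\begin{theorem}[\cite{FF}]\label{thm:FF}
Fix a finite set $V$ with $|V|>t$ and a non-empty family $D\subseteq\binom Vt$. As $n\to\infty$, there are induced packings of $(V,D)$ in $[n]$ whose leave has size $o(n^t)$.
\end{theorem}

\begin{proposition}\label{prop:construction}
Let $G$ be a hypergraph with $D=D_\delta(G)\ne\emptyset$. There is a hypergraph $H$ with $\delta_t(H)=\delta$ and $s(H)=t+1$ that has the following property. If $n\ge|V(H)|$ and $(V(G),D)$ has an induced packing in $[n]$ with leave $\mc L$, then
\[
\wsat(n,H)\le\frac{|G|-1}{|D|}\binom nt+\delta^R|\mc L|+\binom{|V(H)|}r.
\]
\end{proposition}

\begin{proof}
Call a non-empty hypergraph $Q$ \emph{thick} if $\delta_t(Q)\ge\delta$. Put $M=|G|(1+R\delta^R)$. Let $\mc H$ be the finite family of all thick hypergraphs with at most $RM+1$ edges, taken up to isomorphism and without isolated vertices. Let $H$ be their disjoint union. Then $H$ is thick, and $\mc H$ contains the hypergraph $G_0$ of Proposition~\ref{prop:regular}. Hence $\delta_t(H)=\delta$ and $s(H)=t+1$.

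Let $\psi_1,\ldots,\psi_\ell$ be the packing. For each $i$ choose an edge $e_i\in\psi_i(G)$. For each $T\in\mc L$ choose a copy $Q_T\subseteq K_n^r$ of $G_0$ with $T\in\partial_tQ_T$. Define
\[
F=\bigcup_{i=1}^\ell\bigl(\psi_i(G)-e_i\bigr)\ \cup\ \bigcup_{T\in\mc L}Q_T.
\]
We have $|F|\le\ell(|G|-1)+\delta^R|\mc L|$ and $\ell\le\binom nt/|D|$. By Proposition~\ref{prop:union}, it remains to check that $F$, on the vertex set $[n]$, is weakly $\mc H$-saturated.

We first add those edges $e_i$ that are missing. Since the packing is induced, the family $\mc L_i=\partial_t\psi_i(G)\setminus\psi_i(D)$ is contained in $\mc L$. Consider
\[
Q_i=\psi_i(G)\cup\bigcup_{T\in\mc L_i}Q_T.
\]
Every member of $\partial_tQ_i$ lies in $\psi_i(D)$ or in $\partial_tQ_T$ for some $T\in\mc L_i$. Hence $Q_i$ is thick. Moreover, $|Q_i|\le M$ and $e_i\in Q_i\subseteq F+e_i$, so $e_i$ can be added.

The current hypergraph now contains every $Q_i$ and every $Q_T$. Thus each $t$-subset of $[n]$ lies in the shadow of a thick subhypergraph with at most $M$ edges. Given a missing edge $e$, choose such a subhypergraph for each of the $R$ subsets of $e$ of size $t$. Their union together with $e$ is thick and has at most $RM+1$ edges. Therefore $e$ can be added.
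\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Proposition~\ref{prop:construction} and Theorem~\ref{thm:FF} to a hypergraph $G$ attaining $\phi_{r,t}(\delta)$. The matching lower bound is Proposition~\ref{prop:lower}.
\end{proof}

\section{Values of the optimal coefficient}\label{sec:values}

\subsection{Connection with designs}

\begin{corollary}\label{cor:steiner}
Let $v>r\ge t+2$ and $\delta=\binom{v-t}{r-t}-1$. Then $\phi_{r,t}(\delta)=\delta/\binom rt-1/\binom vt$ if and only if a Steiner system $S(t,r,v)$ exists.
\end{corollary}

\begin{proof}
We have $\binom{v-t}{r-t}-\binom{v-1-t}{r-t}=\binom{v-1-t}{r-1-t}\ge2$. Hence $\delta\ge2$ and $k=v$. The simple $t$-$(v,r,\delta)$ designs are exactly the complements in $K_v^r$ of the systems $S(t,r,v)$, so Theorem~\ref{thm:equality} applies.
\end{proof}

Projective planes of order $q\ge3$ correspond to $t=2$, $r=q+1$ and $v=q^2+q+1$.

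The next two corollaries, and no other results of this paper, rely on Keevash's theorem on large sets of designs. Call an integer $\lambda$ \emph{admissible} for $(t,q,v)$ if $\binom{q-i}{t-i}$ divides $\lambda\binom{v-i}{t-i}$ for all $0\le i<t$.

\begin{theorem}[{\cite[Theorem 1.2]{Kee}}]\label{thm:keevash}
Let $q>t\ge1$ and let $v$ be sufficiently large in terms of $q$ and $t$. If $\lambda\ge1$ is admissible for $(t,q,v)$ and divides $\binom{v-t}{q-t}$, then $K_v^q$ can be partitioned into $t$-$(v,q,\lambda)$ designs.
\end{theorem}

The admissible integers are the multiples of some $\lambda_0\ge1$, and $\binom{v-t}{q-t}$ is one of them. Apply Theorem~\ref{thm:keevash} with $\lambda_0$ and take unions of parts. For large $v$, this gives a simple $t$-$(v,q,\lambda)$ design for every admissible $\lambda$ with $1\le\lambda\le\binom{v-t}{q-t}$. If $v\equiv q\pmod{q!}$, then every $\lambda$ is admissible. Indeed, $(v-i)\cdots(v-t+1)$ is then congruent modulo $q!$ to $(q-i)\cdots(q-t+1)$, which divides $q!$.

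\begin{corollary}\label{cor:large}
Fix $r>t\ge1$. For all sufficiently large $\delta$,
\[
\frac\delta{\binom rt}-\frac1{\binom kt}\ \le\ \phi_{r,t}(\delta)\ \le\ \frac\delta{\binom rt}-\frac1{\binom{k+r!}t}.
\]
The first inequality is an equality if and only if $\delta$ is admissible for $(t,r,k)$.
\end{corollary}

\begin{proof}
For the upper bound, use \eqref{eq:design} with $k\le v<k+r!$ and $v\equiv r\pmod{r!}$. Admissibility is necessary for a design to exist, as one sees by counting the edges through an $i$-set, and it is sufficient when $k$ is large. The remaining claims therefore follow from Theorems~\ref{thm:lower} and~\ref{thm:equality}.
\end{proof}

\begin{corollary}\label{cor:error}
Suppose that a simple $t$-$(k,r,\delta)$ design exists, as is always the case for $t=r-1$. Then there is a hypergraph $H$ with $\delta_t(H)=\delta$ and $s(H)=t+1$ such that
\[
\wsat(n,H)=\left(\frac{\delta}{\binom rt}-\frac1{\binom kt}\right)\binom nt+O(n^{t-1}).
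\]
For $n\equiv k\pmod{k!}$ the error term is $O(1)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:construction} with the design as $G$. For large $n$, choose $v\equiv k\pmod{k!}$ with $n-k!<v\le n$. The edges of a Steiner system $S(t,k,v)$ give an induced packing whose leave has size $\binom nt-\binom vt$. The lower bound is Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Vertex degrees}

\begin{proposition}
For $v\ge r-1$, put
\[
E(v)=\max\left\{\left\lceil\frac{\delta v}r\right\rceil,\ \left\lceil\frac{\delta v-\binom vr}{r-1}\right\rceil\right\}.
\]
Then, with $k=k(r,1,\delta)$,
\[
\phi_{r,1}(\delta)=\min_{r-1\le v<k+r}\frac{E(v)-1}v.
\]
\end{proposition}

\begin{proof}
Let $U$ be the set of vertices of degree at least $\delta$ in a hypergraph $G$, and suppose that $v=|U|\ge1$. If $v<r-1$, then $|G|\ge\delta=E(r-1)$, so $(|G|-1)/v\ge(E(r-1)-1)/(r-1)$. If $v\ge r-1$, then $|G|\ge E(v)$, because
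\[
\delta v\le\sum_{e\in G}|e\cap U|\le(r-1)|G|+\min\left\{|G|,\binom vr\right\}.
\]

Conversely, fix $v\ge r-1$ and put $a=\min\{E(v),\binom vr\}$. Choose $a$ distinct $r$-subsets of $[v]$ and $E(v)-a$ subsets of size $r-1$, the latter with repetitions allowed, so as to minimize the sum of the squared vertex degrees. The average degree is at least $\delta$. Suppose that the degree of $x$ exceeds that of $y$ by at least $2$. If a chosen $(r-1)$-set contains $x$ but not $y$, replace $x$ by $y$ in it. Otherwise the chosen $r$-sets containing $x$ but not $y$ outnumber those containing $y$ but not $x$, so this replacement can be made in one of them without creating a repetition. In both cases the sum of squares decreases, a contradiction. Hence the degrees differ by at most $1$, and all are at least $\delta$. Adding a separate new vertex to each $(r-1)$-set gives a hypergraph with $E(v)$ edges and $v$ vertices of degree at least $\delta$.

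By Proposition~\ref{prop:all}, $\phi_{r,1}(\delta)$ is therefore the minimum of $(E(v)-1)/v$ over all $v\ge r-1$. Let $v_0$ be the multiple of $r$ with $k\le v_0<k+r$. Then $\binom{v_0}r\ge\delta v_0/r$, so $E(v_0)=\delta v_0/r$. For $v>v_0$ we have $(E(v)-1)/v\ge\delta/r-1/v>(E(v_0)-1)/v_0$.
\end{proof}

\subsection{Large uniformity}

\begin{proposition}
If $r\ge t\delta^2$, then $\phi_{r,t}(\delta)=(\delta-1)/\binom{r-1}t$.
\end{proposition}

\begin{proof}
Let $D_\delta(G)\ne\emptyset$, so that $|G|\ge\delta$. If $|G|=\delta$, then $D_\delta(G)$ consists of the $t$-subsets of the intersection of all edges. Hence $|D_\delta(G)|\le\binom{r-1}t$, with equality for $\delta$ edges through a common $(r-1)$-set. If $|G|>\delta$, then \eqref{eq:double} and $\binom{r-1}t=(1-t/r)R\ge(1-\delta^{-2})R$ give
\[
\frac{|G|-1}{|D_\delta(G)|}\ge\frac{\delta^2}{(\delta+1)R}\ge\frac{\delta-1}{\binom{r-1}t}.\qedhere
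\]
\end{proof}

\section{A gap in the polymatroidal method}\label{sec:poly}

In this section all hypergraphs are graphs, and $K_S$ denotes the complete graph on a set $S$.

\begin{definition}[\cite{Ter}]\label{def:rho}
The number $\rhosat(n,H)$ is the maximum of $\rho(K_n)$ over all real-valued functions $\rho$ on the edge sets $A\subseteq K_n$ with the following properties: $\rho$ is non-decreasing and submodular, $0\le\rho(A)\le|A|$ for all $A$, and $\rho(\widetilde H-e)=\rho(\widetilde H)$ for every copy $\widetilde H$ of $H$ and every $e\in\widetilde H$.
\end{definition}

One always has $\rhosat(n,H)\le\wsat(n,H)$~\cite{Ter}. Restricting to integer-valued $\rho$ gives Kalai's matroid bound~\cite{Kal}, which Terekhov and Zhukovskii~\cite{TZrank} showed is not always asymptotically tight. Their obstruction, the integrality of the leading coefficient, does not apply to real-valued $\rho$.

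Our obstruction comes from the $5$-cycle. If a vertex becomes active once both of its neighbours are active, then three initial vertices are needed to activate the cycle, whereas submodularity certifies only $5/2$. The value $5/2$ is well known from guessing games on the pentagon~\cite{Riis,CM}. Our task is to realize this gap in weak saturation.

\subsection{Construction}

A random $20$-regular graph is, with probability tending to $1$, both $20$-connected~\cite{Wor} and without non-trivial automorphisms~\cite{MW}. Fix a graph $\Gamma$ with these properties. Let $B$ be its line graph and let $N=|V(B)|$. Then $B$ is $38$-regular, so it has $19N$ edges. It is also $20$-connected, and hence $20$-edge-connected. By Whitney's theorem~\cite{Whi}, every automorphism of the line graph of a connected graph on at least five vertices is induced by an automorphism of that graph. Thus $B$ has no non-trivial automorphisms.

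\begin{proposition}\label{prop:rigid}
Let $Y$ be a set of at most $8$ non-edges of $B$. Then the identity is the only permutation of $V(B)$ that maps $B$ into $B\cup Y$.
\end{proposition}

\begin{proof}
In $B$, adjacent vertices have at least $18$ common neighbours and non-adjacent vertices have at most $4$. The ends of a pair in $Y$ therefore have at most $4+7<18$ common neighbours in $B\cup Y$. So no edge of $B$ is mapped into $Y$, and the permutation is an automorphism of $B$.
\end{proof}

Choose ten distinct non-edges $x_i,x_i'$ of $B$, where $i\in\Z_5$. Put $P_i=\{x_i,x_i'\}$, and put $P_I=\bigcup_{i\in I}P_i$ for $I\subseteq\Z_5$. Let $\mc H_0$ consist of the following graphs on $V(B)$:
\begin{itemize}
\item[(a)] $B\cup P_i$, for $i\in\Z_5$;
\item[(b)] $B\cup P_{i-1}\cup P_{i+1}\cup\{x_i\}$, for $i\in\Z_5$;
\item[(c)] all graphs containing $B\cup P_{\Z_5}$, including the complete graph $K_N$.
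\end{itemize}
Let $J$ consist of two disjoint copies of $K_N$ joined by one edge, its \emph{bridge}. Let $\mc H=\mc H_0\cup\{J\}$, and let $H$ be the disjoint union of the members of $\mc H$.

\subsection{Lower bound on the weak saturation number}

\begin{proposition}\label{prop:local}
We have $\wsat(N,\mc H_0)\ge19N+3$.
\end{proposition}

\begin{proof}
Suppose that a weakly $\mc H_0$-saturated graph $F$ on $N$ vertices has at most $19N+2$ edges. Graphs of types (b) and (c) have at least $19N+5$ edges, so the first added edge creates a copy of type (a). After relabelling the vertices, $F$ has at most one edge outside $B\cup P_i$ for some $i$. Any two elements of $\Z_5$ lie in a set of three consecutive elements. Hence
\[
F\subseteq A:=B\cup P_I\cup Y,
\]
where $I$ consists of three consecutive elements, $|Y|\le1$, and $Y$ is disjoint from $B\cup P_{\Z_5}$.

Let $e\notin A$. By Proposition~\ref{prop:rigid}, a copy of a member of $\mc H_0$ in $A+e$ must be that member itself. The graph $A+e$ contains $P_j$ only if $j\in I$. So the member is either of type (a) with index in $I$, or of type (b) with index equal to the middle element of $I$. In both cases it is contained in $A$ and does not use $e$. Thus the process never leaves $A$. Since $A$ is not complete, this is a contradiction.
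\end{proof}

\begin{proposition}\label{prop:global}
For all $n\ge|V(H)|$, we have $\wsat(n,H)\ge(19+3/N)\,n$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:union}, it suffices to bound the size of a weakly $\mc H$-saturated graph $F$ on $[n]$. Fix a saturation process and list, in order, the copies used at its steps. When a copy of $J$ is used, list its two $N$-cliques instead. At the end, append further $N$-cliques that cover $[n]$. This gives a sequence $C_1,C_2,\ldots$ of copies of members of $\mc H_0$. The non-empty sets among
\[
S_j=V(C_j)\setminus\bigcup_{i<j}V(C_i)
\]
partition $[n]$ into at least $n/N$ \emph{parts}. Both ends of an added edge lie in graphs listed at the step when it is added. Hence at most one edge of $C_j$ that meets $S_j$ is missing from $F$.

Each edge of $F$ distributes one unit of weight. An edge inside a part gives $1$ to that part. An edge between $S_i$ and $S_j$, where $i<j$, gives $1/4$ to $S_i$ and $3/4$ to $S_j$. It suffices to show that every part $S=S_j$ receives at least $19|S|+3$.

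\emph{Case 1: $S\ne V(C_j)$.} Take a spanning copy of $B$ in $C_j$. Suppose that it has $a$ edges inside $S$ and $b$ edges leaving $S$. Then $2a+b=38|S|$ and $b\ge20$. The leaving edges go to earlier parts, so $S$ receives at least
\[
a+\tfrac34b-1=19|S|+\tfrac14b-1\ge19|S|+4.
\]

\emph{Case 2: $S=V(C_j)$, and at least $16$ edges of $F$ leave $S$.} Then $S$ receives at least $19N-1+16/4=19|S|+3$.

\emph{Case 3: $S=V(C_j)$, and at most $15$ edges of $F$ leave $S$.} Starting from the induced subgraph $F[S]$, add edges of $K_S$ that create copies of members of $\mc H_0$ for as long as possible, and call the result $A$. If $A=K_S$, then $|F[S]|\ge19N+3$ by Proposition~\ref{prop:local}, as required.

Suppose that $A\ne K_S$. In the original process, let $e$ be the first added edge that meets $S$ and is not in $A$. Let $F'$ be the graph just after $e$ is added. Then $F'[S]\subseteq A+e$, and at most $16$ edges of $F'$ leave $S$. The members of $\mc H_0$ are $20$-edge-connected and have $N$ vertices, so every copy of one in $F'$ that meets $S$ has vertex set $S$. By the maximality of $A$, no such copy contains $e$. Since $K_N\in\mc H_0$, the edge $e$ must be the bridge of a copy of $J$. One of the two cliques of this copy meets $S$, so it equals $K_S$. It does not contain $e$, and hence $K_S\subseteq A$, a contradiction.
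\end{proof}

\subsection{Upper bound for polymatroids}

\begin{proposition}\label{prop:rho}
We have $\rhosat(n,H)\le\bigl(19+\frac5{2N}\bigr)n+O(1)$.
\end{proposition}

\begin{proof}
Let $n\ge|V(H)|$ and let $\rho$ be as in Definition~\ref{def:rho}. Partition $[n]$ into a set $Z$ with $|V(H)|\le|Z|<|V(H)|+N$ and at most $n/N$ blocks of size $N$. Put
\[
\sigma(A)=\rho(A\cup K_Z)-\rho(K_Z).
\]
This function is non-decreasing, submodular and subadditive, and $0\le\sigma(A)\le|A|$. Moreover,
\begin{equation}\label{eq:closure}
\sigma(A+e)=\sigma(A)\quad\text{if $e$ lies in a copy of a member of $\mc H$ in $A+e$.}
\end{equation}
To see this, we may assume that $e\notin A\cup K_Z$. Using unused vertices of $Z$, extend the given copy to a copy $\widetilde H\subseteq(A\cup K_Z)+e$ of $H$. Submodularity gives
\[
\rho((A\cup K_Z)+e)-\rho(A\cup K_Z)\le\rho(\widetilde H)-\rho(\widetilde H-e)=0.
\]

Fix a block $S$ and identify it with $V(B)$. For $I\subseteq\Z_5=\{1,\ldots,5\}$, put $h(I)=\sigma(B\cup P_I)-\sigma(B)$. Then $h$ is submodular and $h(\emptyset)=0$. By \eqref{eq:closure} for type (a), we have $h(I+i)\le h(I)+1$. By \eqref{eq:closure} for types (b) and (a), we have $h(I+i)=h(I)$ whenever $i-1,i+1\in I$. Writing $h^*=h(\Z_5)$, we obtain
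\[
h(\{2,3,4\})\le2,\qquad h(\{3,4,5\})\le2,\qquad h(\{2,3,4,5\})=h(\{1,3,4\})=h^*.
\]
In particular, $h(\{3,4\})\ge h^*-1$. By submodularity,
\[
4\ge h(\{2,3,4\})+h(\{3,4,5\})\ge h^*+h(\{3,4\})\ge2h^*-1.
\]
Thus $h^*\le5/2$. Now \eqref{eq:closure} for type (c) gives
\[
\sigma(K_S)=\sigma(B\cup P_{\Z_5})\le19N+\tfrac52.
\]

Let $A$ be the union of $K_Z$ and the cliques on the blocks. Every edge $e\notin A$ is the bridge of a copy of $J$ in $A+e$. By \eqref{eq:closure} and subadditivity,
\[
\rho(K_n)=\sigma(A)+\rho(K_Z)\le\left(19N+\frac52\right)\frac nN+\binom{|Z|}2.\qedhere
\]
\end{proof}

Theorem~\ref{thm:gap} follows from Propositions~\ref{prop:global} and~\ref{prop:rho}. The constant $c$ that we obtain is small, which suggests the following problem.

\begin{question}
How large can $\lim_{n\to\infty}\wsat(n,H)/\rhosat(n,H)$ be for a graph $H$ of minimum degree at least $2$?
\end{question}

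\end{document}
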